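\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\mad}{mad}
\newcommand{\pc}[2]{packing $(1^{#1},2^{#2})$-coloring}
\newcommand{\pch}[2]{packing $(1^{#1},2^{#2})$-choosable}

\begin{document}

\title{Between proper and square colorings of sparse graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex set is \emph{$2$-independent} if no two of its members are adjacent or have a common neighbor.
In a \emph{\pc{2}{k}}, two color classes are independent and the other $k$ are $2$-independent.
Choi and Liu proved that maximum average degree less than $\frac{14}{5}$ guarantees a \pc{2}{12}.
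We give a proof that consists of one local inequality and one double count.
It shows, for every positive integer $k$, that the vertices of a graph with maximum average degree less than $3-\frac{3}{k+3}$ can be partitioned into an induced forest and $k$ $2$-independent sets.
The case $k=12$ implies the theorem of Choi and Liu, and the same argument gives the list version.

\vspace{3mm}\noindent\emph{Keywords}: packing coloring; maximum average degree; $2$-independent set; induced forest; list coloring
\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout.
For a vertex $v$ of a graph $G$, we write $N(v)$ for its set of neighbors and $N[v]$ for $N(v)\cup\{v\}$.
The subgraph induced by $S\subseteq V(G)$ is $G[S]$.
The largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$ is the \emph{maximum average degree} $\mad(G)$.

A vertex set is \emph{$i$-independent} in $G$ if any two of its members are at distance more than $i$ in $G$.
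A \emph{\pc{\ell}{k}} of $G$ colors the vertices from a palette of $\ell$ \emph{$1$-colors} and $k$ \emph{$2$-colors} so that the class of each $i$-color is $i$-independent.
Color classes and parts of a partition may be empty.

\subsection{Packing colorings and maximum average degree}

Choi and Liu~\cite{CL} showed that no fixed $k$ suffices to give all planar graphs of girth $6$ a \pc{2}{k}.
Planar graphs of girth at least $7$ have maximum average degree less than $\frac{14}{5}$, so the main theorem of~\cite{CL} shows that the situation changes at girth $7$.

\begin{thm}[Choi and Liu~\cite{CL}]\label{thm:CL}
If $\mad(G)<\frac{14}{5}$, then $G$ has a \pc{2}{12}.
\end{thm}

Subsequently, Del\'epine~\cite{D} studied complexity and extremal questions for these colorings, and Liu, Xu, and Zhang~\cite{LXZ} treated planar graphs of maximum degree at most $4$.
The original proof of Theorem~\ref{thm:CL} is the only earlier one that we know.
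It uses five reducibility lemmas, one of which needs a long case analysis, and then verifies four discharging rules degree by degree.
We give a short, self-contained proof of a stronger statement.

\begin{thm}\label{thm:main}
Let $k$ be a positive integer.
If $\mad(G)<3-\frac{3}{k+3}$, then $V(G)$ can be partitioned into a set inducing a forest and $k$ $2$-independent sets.
\end{thm}

Since forests are bipartite and $3-\frac{3}{15}=\frac{14}{5}$, the case $k=12$ implies Theorem~\ref{thm:CL}.

The use of a forest together with a $2$-independent set goes back to the work of Albertson, Chappell, Kierstead, K\"undgen, and Ramamurthi~\cite{ACKKR} on star coloring.
Choi and Park~\cite{CP} call the partitions in Theorem~\ref{thm:main} \emph{$\mathcal{FI}_k$-partitions}.
For small $k$, longer arguments give better bounds than ours.
Brandt, Ferrara, Kumbhat, Loeb, Stolee, and Yancey~\cite{BFKLSY} showed that $\mad(G)<\frac52$ suffices when $k=1$, and Choi and Park~\cite{CP} showed that $\mad(G)\le\frac83$ suffices when $k=2$.
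Our bound exceeds $\frac83$ when $k\ge7$.

Two choices make the proof short.
First, we take a minimal uncolorable \emph{vertex set} and continue to measure distances in the whole graph.
Deleting a vertex from a graph may allow two of its neighbors to share a $2$-color, but leaving the vertex uncolored does not.
As a result, one inequality (Lemma~\ref{lem:local}) holds at every vertex of the minimal set, whatever the nearby degrees are.
Its proof counts blocked colors as in~\cite{CL}, and it is modeled on the degree bounds in Lemmas~3.2, 3.3, and~3.6 of that paper.
Second, a suitable weight turns this inequality into one whose sum over the set bounds the number of edges from below.
This is an instance of the standard averaging that underlies discharging (see~\cite{CW}), but it needs no list of configurations or rules.

\subsection{Packing choosability}

Choi and Liu~\cite{CL} also introduced a list version of packing coloring.
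Suppose that each vertex has a list of $\ell$ $1$-colors and $k$ $2$-colors, where no color is of both kinds.
A graph is \emph{\pch{\ell}{k}} if, for all such lists, its vertices can be colored from their lists so that the class of each $i$-color is $i$-independent.
Our proof carries over to this setting.

\begin{thm}\label{thm:list}
Let $k$ be a positive integer.
If $\mad(G)<3-\frac{3}{k+3}$, then $G$ is \pch{2}{k}.
In particular, planar graphs of girth at least $7$ are \pch{2}{12}.
\end{thm}

Section~\ref{sec:ex} uses an example from~\cite{CL} to show that the term $\frac{3}{k+3}$ has the right order of magnitude; it is not needed for the proofs.
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:CL}.
Lists are treated in Section~\ref{sec:list}, and Section~\ref{sec:open} records two questions.

\section{An example}\label{sec:ex}

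\begin{example}[{\cite[Example~2.1]{CL}}]
Start with a star that has center $u$ and leaves $v_0,\ldots,v_k$.
At each $v_i$, attach $k+1$ triangles, each formed by $v_i$ and two new vertices.
Call the resulting graph $X_k$.
\end{example}

We recall why $X_k$ has no \pc{2}{k}.
In such a coloring, every triangle has a vertex with a $2$-color, and every neighborhood has at most $k$ vertices with $2$-colors.
This forces a $2$-color on each $v_i$, which is too many for $N(u)$.

Let $B_i$ be the set of $2k+3$ vertices on the triangles at $v_i$.
If a subgraph has $n_i\ge1$ vertices in $B_i$, then the number of its edges meeting $B_i$ is at most
\[
1+\frac32(n_i-1)\le\frac{n_i}{2}\left(3-\frac1{2k+3}\right).
\]
Every edge meets some $B_i$, so $\mad(X_k)\le3-\frac1{2k+3}$.
Thus the term $\frac3{k+3}$ in Theorems~\ref{thm:main} and~\ref{thm:list} cannot be replaced by anything smaller than $\frac1{2k+3}$.

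\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $G$ and $k$.
\emph{All distances and neighborhoods below are taken in $G$.}
A partition $(F,I_1,\ldots,I_k)$ of a subset of $V(G)$ is \emph{good} if $G[F]$ is a forest and each $I_j$ is $2$-independent in $G$.

Suppose that $V(G)$ has no good partition; we show that $\mad(G)\ge3-\frac3{k+3}$.
Let $S$ be a minimal subset of $V(G)$ with no good partition, and note that $S\ne\emptyset$.
For every $w\in V(G)$, put
\[
s(w)=|N(w)\cap S|.
\]

\subsection{A local inequality}

\begin{lemma}\label{lem:local}
Every $v\in S$ satisfies $s(v)\ge2$ and $\sum_{w\in N(v)}(s(w)-1)\ge k+2$.
\end{lemma}

\begin{proof}
Choose a good partition $(F,I_1,\ldots,I_k)$ of $S\setminus\{v\}$ with $F$ as large as possible, and let $I=I_1\cup\cdots\cup I_k$.
We claim that every $w\in N(v)$ satisfies
\begin{equation}\label{eq:one}
|N[w]\cap I|\le s(w)-1.
\end{equation}
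If $w\notin S$, then $N[w]$ contains only $s(w)-1$ vertices of $S\setminus\{v\}$.
If $w\in S$, then $N[w]$ contains $s(w)$ such vertices, and one of them is in $F$, since otherwise $w$ could be moved to $F$.
This proves~\eqref{eq:one}.

As $v$ cannot be added to $F$, it lies on a cycle of $G[F\cup\{v\}]$, so $s(v)\ge2$.
If $w$ is either neighbor of $v$ on this cycle, then both $w$ and its other neighbor on the cycle are in $F$.
Hence \eqref{eq:one} is strict for these two choices of $w$.

As $v$ cannot be added to any $I_j$, at least $k$ vertices of $I$ are within distance $2$ of $v$.
Therefore
\[
k\le\sum_{w\in N(v)}|N[w]\cap I|\le\sum_{w\in N(v)}\bigl(s(w)-1\bigr)-2.\qedhere
\]
\end{proof}

\subsection{Double counting}\label{sec:count}

Let $D=k+2$ and $T=\{w\in V(G):s(w)\ge2\}$.
By Lemma~\ref{lem:local}, $S\subseteq T$.
Give each $w\in T$ the weight
\[
c(w)=D+1-\frac{2D}{s(w)}=s(w)-1+\frac{(s(w)-2)(D-s(w))}{s(w)}.
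\]
We claim that every $v\in S$ satisfies
\begin{equation}\label{eq:weight}
\sum_{w\in N(v)\cap T}c(w)\ge D.
\end{equation}
This sum has at least $s(v)\ge2$ terms, each at least $1$.
So \eqref{eq:weight} holds if some neighbor $w$ has $s(w)\ge D$, because then $c(w)\ge D-1$.
Otherwise, the second expression for $c(w)$ gives $c(w)\ge s(w)-1$ in every term.
Then \eqref{eq:weight} follows from Lemma~\ref{lem:local}, since each $w\in N(v)\setminus T$ has $s(w)-1=0$.

Now sum \eqref{eq:weight} over $v\in S$.
Each $w\in T$ occurs $s(w)$ times, so
\begin{equation}\label{eq:sum}
D|S|\le\sum_{w\in T}s(w)c(w)=(D+1)\sum_{w\in T}s(w)-2D|T|.
\end{equation}
Let $m$ be the number of edges of $G[T]$.
The sum $\sum_{w\in T}s(w)$ counts each edge inside $S$ twice and each edge between $S$ and $T\setminus S$ once.
There are at least $|T\setminus S|$ edges of the second kind, so $2m\ge\sum_{w\in T}s(w)+|T\setminus S|$.
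Together with~\eqref{eq:sum}, this gives
\[
2m(D+1)\ge D|S|+2D|T|+(D+1)|T\setminus S|\ge3D|T|.
\]
Hence $\mad(G)\ge\frac{2m}{|T|}\ge\frac{3D}{D+1}=3-\frac3{k+3}$, which proves Theorem~\ref{thm:main}.\qed

\section{List version}\label{sec:list}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Fix the lists.
Redefine a good partition to consist of a set $F$ inducing a forest and, for each $2$-color $\alpha$, a set $I_\alpha$ that is $2$-independent in $G$ and whose members all have $\alpha$ in their lists.
In the proof of Lemma~\ref{lem:local}, let $I$ be the union of the sets $I_\alpha$.
For each of the $k$ $2$-colors $\alpha$ in its list, $v$ cannot be added to $I_\alpha$, so again at least $k$ vertices of $I$ are within distance $2$ of $v$.
The rest of Section~\ref{sec:proof} is unchanged, and it shows that $V(G)$ has a good partition.
Color each $I_\alpha$ with $\alpha$.
Then root each tree of $G[F]$ and color it from the root outward, giving each vertex a $1$-color from its list that is not used on its parent.
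\end{proof}

\section{Open Questions}\label{sec:open}

\begin{itemize}
\item Let $\mu_k$ be the largest real number such that $\mad(G)<\mu_k$ guarantees a \pc{2}{k} of $G$.
Sections~\ref{sec:ex} and~\ref{sec:proof} give $\frac1{2k+3}\le3-\mu_k\le\frac3{k+3}$.
Does $k(3-\mu_k)$ converge, and if so, to what?

\item Choi and Liu~\cite{CL} asked how many $2$-colors are needed, alongside two $1$-colors, for planar graphs of girth at least $7$.
They showed that the answer is between $2$ and $12$, and our argument does not narrow this range.
\end{itemize}

\end{document}
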